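\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title{Fourier series and the colored Jones polynomial of a torus knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the asymptotic expansion, due to Hikami and Murakami, of the $N$-dimensional colored Jones polynomial of a torus knot at $\exp(\xi/N)$.
It starts from Morton's formula and uses a Fourier series, the Gaussian integral, and integration by parts.
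One calculation covers all $\xi$, including the logarithms of the zeros of the Alexander polynomial.
\end{abstract}
\maketitle

\section{Introduction.}
In 1997, Kashaev conjectured that the growth of a certain quantum invariant of a hyperbolic knot determines the volume of its complement \cite{Kashaev}.
H.~Murakami and J.~Murakami \cite{MM} recognized this invariant as the value of the colored Jones polynomial $J_N(K;q)$ at $q=\exp(2\pi\I/N)$, and extended the conjecture to all knots.
This volume conjecture led to the study of $J_N\bigl(K;\exp(\xi/N)\bigr)$ for a fixed complex number $\xi$ and large $N$.

For the torus knot $T(a,b)$ there is a finite sum formula for $J_N$, due to Rosso and Jones \cite{RJ} and to Morton \cite{Morton}.
Kashaev and Tirkkonen \cite{KT} turned it into a contour integral and settled the case $\xi=2\pi\I$.
Other parameters were studied in \cite{Murakami,HM08}.

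In 2010, Hikami and Murakami \cite[Theorem~5.1]{HM} obtained the complete asymptotic expansion for every $\xi\notin2\pi\I\Z$, and identified Chern--Simons invariants and twisted Reidemeister torsions among its coefficients.
Their proof of the expansion consists of
\begin{itemize}
\item the integral representation of \cite{KT},
\item a translation of the contour to the saddle point, with a residue calculation and a study of which poles are crossed for each admissible slope,
\item Watson's lemma with a complex parameter, and
\item a separate argument for purely imaginary $\xi$, given in \cite[Proposition~3.2]{HM08}, which uses indented contours when the saddle point is a pole.
\end{itemize}
Charles \cite{Charles} later derived related expansions at roots of unity from a $q$-difference equation by semiclassical analysis, leaving aside the zeros of the Alexander polynomial.
We know of no earlier proof of the whole theorem that avoids the contour integral.

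The proof in this paper needs none of these four steps.
We apply one summation formula to a hyperbolic cosine and to a Gaussian.
This writes the abelian torsion and the normalized colored Jones polynomial, respectively, as
\begin{equation*}
  \sum_{k=1}^{\infty}c_k\left(\frac{1}{x-p_k}-\frac{1}{-x-p_k}\right)
  \quad\text{and}\quad
  \sum_{k=1}^{\infty}c_k\bigl(D(x-p_k)-D(-x-p_k)\bigr),
\end{equation*}
with the same constants $c_k$ and $p_k$.
Here $x=\xi/2$, and $D(y)$ is a Gaussian integral over a half line, which is close to $1/y$ on a half plane.
The theorem follows by comparing the two series term by term.
The exponential terms come from the reflection $y\mapsto-y$, and the case of a pole is the evaluation of $D$ at $y=0$.

The tools are classical.
Summing a quadratic exponential by a Fourier series is Dirichlet's method for Gauss sums (see \cite[Chapter~2]{Davenport}), and Poisson summation, combined with the saddle point method, is familiar in the study of the volume conjecture from the work of Ohtsuki \cite{Ohtsuki}.
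The closest argument that we know is that of Paris \cite{Paris}.
He writes an incomplete Gauss sum with purely imaginary exponent as a series of error functions, by contour integration, and then reflects and expands its terms as we do.
Series of error functions also occur in the work of Costin and Garoufalidis on the Kontsevich--Zagier series \cite{CG}.
Our contribution is the observation that, thanks to the symmetry of Morton's sum, a Fourier series gives both expressions above directly and for every complex $\xi$.

Sections~\ref{sec:sum} and \ref{sec:Gauss} prepare the summation formula and the function $D$.
The expansion is stated and proved in Section~\ref{sec:main}.
Section~\ref{sec:topology}, which is independent of that proof, recalls the topological meaning of the coefficients.

\section{A summation formula for a torus knot.}\label{sec:sum}
Let $a$ and $b$ be coprime positive integers.
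For $k\in\Z$ we put
\begin{equation*}
  m:=ab,\qquad
  p_k:=\frac{k\pi\I}{m},\qquad
  c_k:=(-1)^{k+1}\frac{2}{m}\sin\frac{k\pi}{a}\sin\frac{k\pi}{b}.
\end{equation*}
With $\Delta$ the Alexander polynomial, the abelian torsion of $T(a,b)$ is
\begin{equation*}
  \tau_{a,b}(z):=\frac{2\sinh(az)\sinh(bz)}{\sinh(abz)}
  =\frac{2\sinh z}{\Delta\bigl(T(a,b);e^{2z}\bigr)}.
\end{equation*}
Its set of poles is $\mathcal{P}:=\{p_k\mid a\nmid k,\ b\nmid k\}=\{p_k\mid c_k\ne0\}$.
Following \cite{HM08}, we denote by $\tau_{a,b}^{(l)}(x)/l!$ the coefficient of $(z-x)^l$ in the Laurent expansion of $\tau_{a,b}(z)$ at $x$.
For $x\notin\mathcal{P}$, $\tau_{a,b}^{(l)}(x)$ is the usual derivative.

In the rest of this section we assume that $a,b\ge2$.

\begin{lem}\label{lem:sum}
Let $N$ be a positive integer and put $L:=mN$.
If $f\colon[-L,L]\to\C$ is smooth and even, then
\begin{equation}\label{eq:sum}
  \sum_{\varepsilon=\pm1}\sum_{r=-(N-1)/2}^{(N-1)/2}
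  \varepsilon f(2mr+a+\varepsilon b)
  =
  \sum_{k=1}^{\infty}c_k(-1)^{kN}\int_{-L}^{L}f(s)e^{-p_ks}\,ds,
\end{equation}
where $r$ increases in steps of one.
\end{lem}
\begin{proof}
Since $f$ is smooth and $f(-L)=f(L)$, it is the sum of its absolutely convergent Fourier series on $[-L,L]$:
\begin{equation*}
  f(s)=\sum_{n\in\Z}\hat f(n)e^{n\pi\I s/L},\qquad
  \hat f(n):=\frac{1}{2L}\int_{-L}^{L}f(s)e^{-n\pi\I s/L}\,ds.
\end{equation*}
The points $2mr+a+\varepsilon b$ lie in this interval because $a+b\le m$.
The geometric sum $\sum_re^{2\pi\I nr/N}$ equals $(-1)^{k(N-1)}N$ if $n=kN$, and vanishes if $N\nmid n$.
Using $\hat f(-n)=\hat f(n)$, we see that the left hand side of \eqref{eq:sum} is
\begin{multline*}
  2N\sum_{k\in\Z}(-1)^{k(N-1)}\hat f(kN)e^{ap_k}\sinh(bp_k)
  \\
  =4N\sum_{k=1}^{\infty}(-1)^{k(N-1)}\hat f(kN)\sinh(ap_k)\sinh(bp_k).
\end{multline*}
This is the right hand side, since $\sinh(ap_k)\sinh(bp_k)=-\sin(k\pi/a)\sin(k\pi/b)$.
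\end{proof}

The first application is the partial fraction expansion of $\tau_{a,b}$.

\begin{lem}\label{lem:tau}
For any $x\in\C$ and any integer $j\ge0$, we have
\begin{equation*}
  \tau_{a,b}^{(2j)}(x)
  =(2j)!\sum_{k=1}^{\infty}c_k
  \left(\frac{1}{(x-p_k)^{2j+1}}+\frac{1}{(x+p_k)^{2j+1}}\right),
\end{equation*}
where a fraction with zero denominator is omitted.
\end{lem}
\begin{proof}
Take $N=1$ and $f(s)=\cosh(zs)$ in \eqref{eq:sum}, with $\sinh(mz)\ne0$.
The left hand side is $2\sinh(az)\sinh(bz)$, and the integral is $(-1)^k\sinh(mz)\bigl((z-p_k)^{-1}+(z+p_k)^{-1}\bigr)$.
Hence
\begin{equation*}
  \tau_{a,b}(z)=\sum_{k=1}^{\infty}c_k\left(\frac{1}{z-p_k}+\frac{1}{z+p_k}\right).
\end{equation*}
The terms are $O(k^{-2})$ uniformly for bounded $z$.
So, after removing the fraction with a pole at $x$ if there is one, we may differentiate term by term at $z=x$.
\end{proof}

\section{Gaussian integral over a half line.}\label{sec:Gauss}
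Let $t$ and $\omega$ be complex numbers with $t\omega^2=-1$, and let $M$ be a positive integer.
For $y\in\C$ we put
\begin{equation*}
  D(y):=\omega\int_0^{\infty}e^{-\omega ys-s^2}\,ds,\qquad
  G(y):=\omega\sqrt{\pi}\,e^{-y^2/(4t)}.
\end{equation*}
We also define an odd function $Q$ by
\begin{equation*}
  Q(y):=\sum_{j=0}^{M-1}\frac{(2j)!}{j!}\frac{t^j}{y^{2j+1}}\quad(y\ne0),
  \qquad Q(0):=0.
\end{equation*}
Since $D(y)=\frac12G(y)\operatorname{erfc}(\omega y/2)$, the next lemma consists of standard facts about the error function (see \cite{Olver}).
We include the proof.

\begin{lem}\label{lem:D}
The following statements hold, with a constant $C_M$ depending only on $M$.
\begin{itemize}
\item[(i)] $yD(y)+2tD'(y)=1$.
\item[(ii)] $D(y)+D(-y)=G(y)$. In particular $D(0)=G(0)/2$.
\item[(iii)] If $y\ne0$ and $\Re(\omega y)\ge0$, then $|D(y)-Q(y)|\le C_M|t|^M|y|^{-2M-1}$.
\item[(iv)] If $\Re(\omega y)<0$, then $|D(y)-Q(y)-G(y)|\le C_M|t|^M|y|^{-2M-1}$.
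\end{itemize}
\end{lem}
\begin{proof}
The left hand side of (i) is $\int_0^\infty(\omega y+2s)e^{-\omega ys-s^2}\,ds=1$.
Put $w:=\omega y$.
Then (ii) is the Gaussian integral $\int_{-\infty}^{\infty}e^{-ws-s^2}\,ds=\sqrt{\pi}\,e^{w^2/4}$.

For (iii), put $\phi(s):=e^{-s^2}$ and note that $|e^{-ws}|\le1$ for $s\ge0$.
Integrating by parts $2M+1$ times, we get
\begin{equation*}
  D(y)=\sum_{l=0}^{2M}\frac{\omega\,\phi^{(l)}(0)}{w^{l+1}}
  +\frac{\omega}{w^{2M+1}}\int_0^\infty e^{-ws}\phi^{(2M+1)}(s)\,ds.
\end{equation*}
Here $\phi^{(2j+1)}(0)=0$, $\phi^{(2j)}(0)=(-1)^j(2j)!/j!$, and $\omega/w^{2j+1}=(-t)^j/y^{2j+1}$.
So the terms with $l<2M$ add up to $Q(y)$, and (iii) holds with $C_M:=(2M)!/M!+\int_0^\infty|\phi^{(2M+1)}(s)|\,ds$.

Finally, (ii) gives $D(y)-Q(y)-G(y)=Q(-y)-D(-y)$, and so (iv) is (iii) at $-y$.
\end{proof}

\section{An asymptotic expansion of the colored Jones polynomial.}\label{sec:main}
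We use the conventions of \cite{HM}, in which $J_N(\text{unknot};q)=1$.
The only fact from knot theory needed in this section is Morton's formula \cite{Morton} (see \cite[\S1]{Murakami} for this form):
\begin{equation}\label{eq:Morton}
  J_N\bigl(T(a,b);q\bigr)
  =\frac{q^{-ab(N^2-1)/4}}{q^{N/2}-q^{-N/2}}
  \sum_{\varepsilon=\pm1}\sum_{r=-(N-1)/2}^{(N-1)/2}
  \varepsilon q^{abr^2+(a+\varepsilon b)r+\varepsilon/2}.
\end{equation}

Let $\xi=|\xi|e^{\theta\I}$ be a non-zero complex number with $0\le\theta\le\pi$.
(The lower half plane is reached by complex conjugation.)
Put
\begin{equation*}
  \kappa:=\frac{ab|\xi|}{2\pi},\quad
  S_k(\xi):=-\frac{(2k\pi\I-ab\xi)^2}{4ab},\quad
  T_k:=\frac{16\sin^2(k\pi/a)\sin^2(k\pi/b)}{ab},
\end{equation*}
and
\begin{equation*}
  A_k(\xi;N):=\sqrt{-\pi}\,\exp\left(S_k(\xi)\frac{N}{\xi}\right)
  \left(\frac{N}{\xi}\right)^{1/2}T_k^{1/2}.
\end{equation*}
The square roots are fixed by $\sqrt{-\pi}:=\sqrt{\pi}\I$ and
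\begin{equation}\label{eq:roots}
  \left(\frac{N}{\xi}\right)^{1/2}:=\sqrt{\frac{N}{|\xi|}}\,e^{-\theta\I/2},\qquad
  T_k^{1/2}:=\frac{4\sin(k\pi/a)\sin(k\pi/b)}{\sqrt{ab}}.
\end{equation}

\begin{thm}[{Hikami and Murakami \cite[Theorem~5.1]{HM}}]\label{thm:main}
Suppose that $\xi\notin2\pi\I\Z$ and $\Im\xi\ge0$.
For every positive integer $M$ we have, as $N\to\infty$,
\begin{multline*}
  J_N\bigl(T(a,b);\exp(\xi/N)\bigr)
  \\
  =\frac{e^{(ab-a/b-b/a)\xi/(4N)}}{2\sinh(\xi/2)}
  \left(
    B_N+\sum_{j=0}^{M-1}\frac{\tau_{a,b}^{(2j)}(\xi/2)}{j!}
    \left(\frac{\xi}{4abN}\right)^j+O(N^{-M})
  \right),
\end{multline*}
where, writing $A_k$ for $A_k(\xi;N)$,
\begin{equation*}
  B_N:=
  \begin{cases}
    0&\text{if $\Re\xi>0$},\\[2pt]
    \displaystyle\sum_{k=1}^{\floor{\kappa}}(-1)^{k+1}A_k
    &\text{if $\Re\xi\le0$ and $\xi/2\notin\mathcal{P}$},\\[10pt]
    \displaystyle\sum_{k=1}^{\kappa-1}(-1)^{k+1}A_k+\frac12(-1)^{\kappa+1}A_\kappa
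    &\text{if $\xi/2\in\mathcal{P}$}.
  \end{cases}
\end{equation*}
\end{thm}

\begin{rem}
The statement in \cite{HM} leaves the square roots unspecified, and in its arXiv version the coefficient of $A_\kappa$ in the last case is printed as $\frac12(-1)^\kappa$.
When the choice \eqref{eq:roots} is used for all $k$, the correct coefficient is $\frac12(-1)^{\kappa+1}$.
This agrees with \cite[Proposition~3.2]{HM08}, from which that case is quoted in \cite{HM}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\begin{equation*}
  x:=\frac{\xi}{2},\qquad t:=\frac{\xi}{4mN},\qquad L:=mN,\qquad
  \omega:=2\sqrt{m}\I\left(\frac{N}{\xi}\right)^{1/2},
\end{equation*}
so that $x=2tL$ and $t\omega^2=-1$.
Setting $q=e^{4mt}$ in \eqref{eq:Morton} and completing the square as in \cite{KT}, we find that the colored Jones polynomial is the prefactor in the theorem times
\begin{equation*}
  F_N:=\sum_{\varepsilon,r}\varepsilon f(2mr+a+\varepsilon b),
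  \qquad\text{where}\quad f(s):=e^{t(s^2-L^2)}.
\end{equation*}
If $a=1$ or $b=1$, the knot is trivial and $F_N=2e^t\sinh x$.
Since $\tau_{a,b}(z)=2\sinh z$ and $B_N=0$, the assertion is then the Taylor expansion of $e^t$.
So we assume that $a,b\ge2$.

\emph{Step 1. The two series.}
By Lemma~\ref{lem:D}~(i), the function $f(s)e^{-p_ks}D(2ts-p_k)$ is a primitive of $f(s)e^{-p_ks}$.
Its value at $s=\pm L$ is $(-1)^{kN}D(\pm x-p_k)$.
Therefore Lemmas~\ref{lem:sum} and \ref{lem:tau} give, respectively,
\begin{align}
  F_N&=\sum_{k=1}^{\infty}c_k\bigl(D(x-p_k)-D(-x-p_k)\bigr),\label{eq:D}\\
  \sum_{j=0}^{M-1}\frac{\tau_{a,b}^{(2j)}(x)}{j!}t^j
  &=\sum_{k=1}^{\infty}c_k\bigl(Q(x-p_k)-Q(-x-p_k)\bigr).\label{eq:Q}
\end{align}

\emph{Step 2. Their difference.}
Since $-(x-p_k)^2/(4t)=S_k(\xi)N/\xi$, we have
\begin{equation*}
  c_kG(x-p_k)=(-1)^{k+1}A_k.
\end{equation*}
Since $\omega=|\omega|\I e^{-\theta\I/2}$ and $x=(\kappa\pi/m)e^{\theta\I}$, we also have
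\begin{equation*}
  \Re\bigl(\omega(\pm x-p_k)\bigr)
  =\frac{\pi|\omega|}{m}\left(k\cos\frac{\theta}{2}\mp\kappa\sin\frac{\theta}{2}\right).
\end{equation*}
So among the points $y=\pm x-p_k$ with $k\ge1$, those with $\Re(\omega y)<0$ are exactly the points $x-p_k$ with $k$ in
\begin{equation*}
  \mathcal{K}:=\{k\ge1\mid k\cos(\theta/2)<\kappa\sin(\theta/2)\}.
\end{equation*}
The point $y=0$ occurs with $c_k\ne0$ only when $x\in\mathcal{P}$, and then it is $x-p_\kappa$.
Now subtract \eqref{eq:Q} from \eqref{eq:D}, and apply Lemma~\ref{lem:D}: part (iv) at the points given by $\mathcal{K}$, part (ii) at $y=0$, and part (iii) at all the others.
We obtain
\begin{equation}\label{eq:all}
  F_N-\sum_{j=0}^{M-1}\frac{\tau_{a,b}^{(2j)}(x)}{j!}t^j
  =\sum_{k\in\mathcal{K}}(-1)^{k+1}A_k+H+R,
\end{equation}
where $H:=\frac12(-1)^{\kappa+1}A_\kappa$ if $x\in\mathcal{P}$ and $H:=0$ otherwise, and where
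\begin{equation}\label{eq:R}
  |R|\le\frac{2C_M}{m}|t|^M\sum_{p\in\mathcal{P}\setminus\{x\}}\frac{1}{|x-p|^{2M+1}}
  =O(N^{-M}).
\end{equation}

\emph{Step 3. The range of $k$.}
From $S_k(\xi)/\xi=k^2\pi^2/(m\xi)+k\pi\I-m\xi/4$ we get
\begin{equation*}
  |A_k|\le4\sqrt{\frac{\pi N}{m|\xi|}}\,e^{N\delta(k^2-\kappa^2)},
  \qquad\text{where}\quad\delta:=\frac{\pi^2\Re\xi}{m|\xi|^2}.
\end{equation*}
\begin{itemize}
\item
If $\Re\xi>0$, then $\theta<\pi/2$, and so every $k\in\mathcal{K}$ is less than $\kappa$.
Since $\delta>0$, these finitely many terms decay exponentially.
\item
If $\Re\xi=0$, then $\mathcal{K}=\{k\mid1\le k<\kappa\}$.
Note that $A_\kappa=0$ if $\kappa$ is an integer and $x\notin\mathcal{P}$.
\item
If $\Re\xi<0$, then $\theta>\pi/2$, and so $\mathcal{K}$ contains every $k$ with $1\le k\le\kappa$.
Since $\delta<0$ and $k^2-\kappa^2\ge k-\kappa$ for $k>\kappa$, comparison with a geometric series shows that $\sum_{k>\kappa}|A_k|$ converges and decays exponentially.
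\end{itemize}
In each case the right hand side of \eqref{eq:all} is $B_N+O(N^{-M})$, as required.
\end{proof}

\begin{rem}
No limit is taken in \eqref{eq:D}, in \eqref{eq:all}, or in the inequality of \eqref{eq:R}.
So the proof also gives an exact formula and an explicit error bound for every $N\ge1$.
\end{rem}

\section{A topological meaning of the exponential terms.}\label{sec:topology}
The identification of $S_k(\xi)$ and $T_k$ in \cite[\S6]{HM} is a substitution into known formulas for the classical invariants.
We go through it for completeness, and claim nothing new here.

Assume that $b$ is odd.
The group of $T(a,b)$ is $\langle g,h\mid g^a=h^b\rangle$, and its meridian $\mu$ and longitude $\lambda$ satisfy $\lambda\mu^{ab}=g^a$.
The components of irreducible $SL(2;\C)$ characters correspond to the pairs $(\alpha,\beta)$ with $0<\alpha<a$, $0<\beta<b$, and $\alpha\equiv\beta\pmod2$, the traces of $g$ and $h$ being $2\cos(\alpha\pi/a)$ and $2\cos(\beta\pi/b)$ (see \cite[\S2]{DK}).
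Let $k$ be a positive integer divisible by neither $a$ nor $b$.
Exactly one such pair satisfies
\begin{equation}\label{eq:pair}
  \alpha\equiv k\pmod a,\qquad\beta\equiv\pm k\pmod b.
\end{equation}
Let $\rho$ be an irreducible representation in this component such that $\rho(\mu)$ has eigenvalues $e^{\pm u/2}$, where $u:=\xi-2\pi\I$.

\subsection{Chern--Simons invariant.}
In the $PSL(2;\C)$ normalization of Kirk and Klassen \cite{KK}, the Chern--Simons invariant $\cs([\rho])$ is a class of triples, and $[s,s';z]=[s,s'+\frac12;ze^{4\pi\I s}]$.
The number $\CS_{u,v}([\rho])\in\C/\pi^2\Z$ is defined by
\begin{equation*}
  \cs([\rho])=\left[\frac{u}{4\pi\I},\frac{v}{4\pi\I};
  \exp\left(\frac{2}{\pi\I}\CS_{u,v}([\rho])\right)\right].
\end{equation*}
In this normalization, the formula of Dubois and Kashaev \cite[Proposition~4]{DK} reads
\begin{equation}\label{eq:DK}
  \cs([\rho])=\left[\frac{u}{4\pi\I},\frac12-\frac{mu}{4\pi\I};
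  \exp\left(u-\frac{2\pi\I n^2}{m}\right)\right],
\end{equation}
where $n=\beta aa'\pm\alpha bb'$ for integers $a'$ and $b'$ with $aa'-bb'=1$.

\begin{thm}[{\cite[\S6.1]{HM}}]
With $v_k:=-ab\xi+2(k-1)\pi\I$, we have
\begin{equation*}
  \CS_{u,v_k}([\rho])=S_k(\xi)-\pi\I u-\frac{uv_k}{4}.
\end{equation*}
\end{thm}
\begin{proof}
By \eqref{eq:pair}, $n^2\equiv k^2$ modulo $a$ and modulo $b$, hence modulo $m$.
Adding $(k-m-2)/2$ to the second entry of \eqref{eq:DK} turns it into $v_k/(4\pi\I)$, and turns the third entry into $\exp\bigl((k-m-1)u-2\pi\I k^2/m\bigr)$.
It remains to expand
\begin{multline*}
  \frac{2}{\pi\I}\left(S_k(\xi)-\pi\I u-\frac{uv_k}{4}\right)
  \\
  =(k-m-1)u-\frac{2\pi\I k^2}{m}+2\pi\I(2k-m)
\end{multline*}
and to take the exponential.
\end{proof}

\subsection{Twisted Reidemeister torsion.}
Let $\mathbb{T}_\mu(\rho)$ and $\mathbb{T}_\lambda(\rho)$ be the cohomological twisted Reidemeister torsions associated with $\mu$ and $\lambda$.
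Dubois's calculation \cite[\S6.2]{Dubois} and Porti's change of curve formula \cite[Th\'eor\`eme~4.1 and the remarks on it]{Porti}, the latter inverted to pass from homology to cohomology, state that
\begin{equation*}
  \mathbb{T}_\lambda(\rho)=\frac{16}{a^2b^2}\sin^2\frac{\alpha\pi}{a}\sin^2\frac{\beta\pi}{b},
  \qquad
  \mathbb{T}_\mu(\rho)=\pm\frac{dv}{du}\,\mathbb{T}_\lambda(\rho).
\end{equation*}
Here $e^{v/2}$ is, up to sign, the eigenvalue of $\rho(\lambda)$ that corresponds to $e^{u/2}$.

\begin{thm}[{\cite[\S6.2]{HM}}]
We have $T_k=|\mathbb{T}_\mu(\rho)|$.
\end{thm}
\begin{proof}
The element $\lambda\mu^{ab}$ is central, so an irreducible representation sends it to plus or minus the identity.
Hence $dv/du=-ab$, and the equality follows from \eqref{eq:pair}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Charles}
L.~Charles, \emph{Torus knot state asymptotics}, arXiv:1107.4692.
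\bibitem{CG}
O.~Costin and S.~Garoufalidis, \emph{Resurgence of the Kontsevich--Zagier power series}, arXiv:math/0609619.
\bibitem{Davenport}
H.~Davenport, \emph{Multiplicative number theory}, third ed., Graduate Texts in Mathematics, vol.~74, Springer, 2000.
\bibitem{Dubois}
J.~Dubois, \emph{Non abelian twisted Reidemeister torsion for fibered knots}, Canad. Math. Bull. \textbf{49} (2006), 55--71.
\bibitem{DK}
J.~Dubois and R.~Kashaev, \emph{On the asymptotic expansion of the colored Jones polynomial for torus knots}, Math. Ann. \textbf{339} (2007), 757--782.
\bibitem{HM08}
K.~Hikami and H.~Murakami, \emph{Colored Jones polynomials with polynomial growth}, Commun. Contemp. Math. \textbf{10} (2008), suppl.~1, 815--834, arXiv:0711.2836.
\bibitem{HM}
K.~Hikami and H.~Murakami, \emph{Representations and the colored Jones polynomial of a torus knot}, arXiv:1001.2680.
\bibitem{Kashaev}
R.~M. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. \textbf{39} (1997), 269--275.
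\bibitem{KT}
R.~M. Kashaev and O.~Tirkkonen, \emph{Proof of the volume conjecture for torus knots}, Zap. Nauchn. Sem. POMI \textbf{269} (2000), 262--268, arXiv:math/9912210.
\bibitem{KK}
P.~Kirk and E.~Klassen, \emph{Chern--Simons invariants of $3$-manifolds decomposed along tori and the circle bundle over the representation space of $T^2$}, Comm. Math. Phys. \textbf{153} (1993), 521--557.
\bibitem{Morton}
H.~R. Morton, \emph{The coloured Jones function and Alexander polynomial for torus knots}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 129--135.
\bibitem{Murakami}
H.~Murakami, \emph{Asymptotic behaviors of the colored Jones polynomials of a torus knot}, Internat. J. Math. \textbf{15} (2004), 547--555, arXiv:math/0405126.
\bibitem{MM}
H.~Murakami and J.~Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. \textbf{186} (2001), 85--104.
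\bibitem{Ohtsuki}
T.~Ohtsuki, \emph{On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot}, Quantum Topol. \textbf{7} (2016), 669--735.
\bibitem{Olver}
F.~W.~J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.
\bibitem{Paris}
R.~B. Paris, \emph{An asymptotic expansion for the generalised quadratic Gauss sum revisited}, arXiv:1403.7973.
\bibitem{Porti}
J.~Porti, \emph{Torsion de Reidemeister pour les vari\'et\'es hyperboliques}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~612.
\bibitem{RJ}
M.~Rosso and V.~Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications \textbf{2} (1993), 97--112.
\end{thebibliography}
\end{document}
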